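\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}

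\begin{document}

\title[Orthogonal distinction of supercuspidal representations]{Orthogonal distinction of supercuspidal representations of $\mathrm{GL}_n(F)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of odd residue characteristic and $\pi$ a supercuspidal representation of $\GL_n(F)$. Zou computed the dimension of $\Hom_H(\pi,1)$ for every orthogonal subgroup $H$. We give a short proof of this theorem. Four quadratic forms are attached to a simple type of $\pi$, and if $\pi(-1)=1$, the dimension is the number of them that are isometric to the form defining $H$. The proof treats all orthogonal groups, and tame and wild representations, at once. It assumes no earlier result on distinction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a non-archimedean local field, of any characteristic, whose residue characteristic $p$ is odd. Let $G=\GL_n(F)$ and let $\cS$ be the set of symmetric matrices in $G$. Each $\varepsilon\in\cS$ has an orthogonal group $H=\Or(\varepsilon)$, and a smooth complex representation $\pi$ of $G$ is \emph{distinguished} by $H$ if $\Hom_H(\pi,1)\neq0$. Interest in these spaces goes back to Jacquet \cite{Ja}, who proposed to relate orthogonal periods to the metaplectic double cover of $\GL_n$.

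For supercuspidal $\pi$ they were computed by Hakim and Mao \cite{HMa} in level zero. Tame representations were treated by Hakim and Lansky \cite{HL} for odd $n$ and by Hakim \cite{Ha} for all $n$, using the theory of Hakim and Murnaghan \cite{HMu}. The general case is due to Zou \cite{Zou}, whose proof is the only one we know of. It adapts the method developed by S\'echerre for Galois involutions \cite{Se}, and it takes several of its steps from \cite{Se}, from the unitary case \cite{ZouU} and from Stevens \cite{St2}. Our purpose is to give a much shorter proof.

\subsection{Statement of the main theorems}

Let $\pi$ be an irreducible supercuspidal representation of $G$, with central character $\omega_\pi$. A simple type of $\pi$ (see \S\ref{ss:types}) comes with a field extension $E/F$ whose degree $d$ divides $n$. Put $m=n/d$. Let $T$ be the maximal tamely ramified subextension of $E/F$, let $T_m/T$ be unramified of degree $m$, and put
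\[
\cN=\Nm_{T_m/F}(T_m^\times)F^{\times2}/F^{\times2}.
\]
This group has order $1$, $2$ or $4$. Write $\disc(\varepsilon)$ for the class of $(-1)^{n(n-1)/2}\det(\varepsilon)$ modulo squares. The next three statements are Theorems 1.1, 1.3 and 1.4 of \cite{Zou}.

\begin{theorem}\label{thm:crit}
The group $H=\Or(\varepsilon)$ distinguishes $\pi$ if and only if $\omega_\pi(-1)=1$ and we are in one of these cases:
\begin{itemize}
\item $H$ is split;
\item $|\cN|=2$, $H$ is quasisplit and not split, and $\disc(\varepsilon)$ is the non-trivial element of $\cN$;
\item $|\cN|=1$ and $H$ is not quasisplit.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:dim}
Suppose that $H$ distinguishes $\pi$. If $H$ is not split, then $\Hom_H(\pi,1)$ has dimension $1$. If $H$ is split, it has dimension $1$, $2$ or $3$ according as $|\cN|$ is $4$, $2$ or $1$.
\end{theorem}

\begin{theorem}\label{thm:four}
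The space $\Hom_G(\pi,\mathcal C^\infty(\cS))$ has dimension $4$ if $\omega_\pi(-1)=1$, and is zero otherwise.
\end{theorem}

\subsection{Sketch of the proof and plan of the article}

Let $\varpi_E$ be a uniformizer and $\epsilon_0$ a non-square unit of $E$, and consider the four matrices
\begin{equation}\label{eq:X}
\cX=\{\varpi_E^{a}\diag(1,\dots,1,\epsilon)\mid a\in\{0,1\},\ \epsilon\in\{1,\epsilon_0\}\}\subset\GL_m(E).
\end{equation}
They also occur in \cite[\S5.7]{Zou}. With a non-zero $F$-linear map $s:E\to F$, fixed in \S\ref{ss:four}, each $x\in\cX$ gives a symmetric form $b_x(v,w)=s({}^tv\,x\,w)$ on the $n$-dimensional $F$-space $E^m$. We deduce the three theorems from one formula.

\begin{proposition}\label{prop:main}
If $\omega_\pi(-1)=1$, then for every $\varepsilon\in\cS$,
\[
\dim\Hom_{\Or(\varepsilon)}(\pi,1)=\#\{x\in\cX\mid b_x\text{ is isometric to }\varepsilon\}.
\]
\end{proposition}

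Section \ref{s:not} lists the facts of type theory that we use. Section \ref{s:forms} identifies the four forms. For a good choice of $s$ their Witt classes can be read off the Gram matrices, so no Hasse invariant is computed.

In Section \ref{s:selfdual} we fit the involution to the type, whereas \cite{Zou} fits a type to a given involution. The adjoint map of $b_1$ fixes $E$ pointwise, and we show that it then fixes \emph{every} simple character of the stratum. This replaces the passage through the totally wild case, tame lifting and endo-classes.

Section \ref{s:orbits} applies the Mackey formula to all symmetric forms at once. A lemma on pro-$p$-groups gives the invariants of the Heisenberg representation directly from its intertwining. They form a line, on which a compact orthogonal group acts by a character. The value of this character at a reflection is the sign of a trace, so it is the same for all reflections and can be made equal to $1$. Reflections then eliminate all orbits but four, and reduce those four to the residue field. No selfdual extension of the Heisenberg representation is needed.

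Section \ref{s:proofs} concludes with the known analogue of the theorem over a finite field. For completeness we also prove that analogue, from Green's character formula. An example in \S\ref{ss:twist} shows that the character above really has to be determined.

\section{Notation}\label{s:not}

\subsection{General notation}

For a local field $K$ we write $\mfo_K$, $\mfp_K$ and $\varpi_K$ for the ring of integers, its maximal ideal and a uniformizer. Fix a character $\psi_F$ of $F$ which is trivial on $\mfp_F$ and non-trivial on $\mfo_F$. Let $V=F^n$ and $A=\mathrm{End}_F(V)$. For $c\in A$ put $\psi_c(g)=\psi_F(\tr(c(g-1)))$. If $\mfa$ is a hereditary order with radical $\mfp_\mfa$, put $U^t(\mfa)=1+\mfp_\mfa^t$ for $t\geq1$. Representations are smooth and complex, and $\xi^K$ is the space of $K$-fixed vectors of $\xi$. An \emph{anti-involution} is an anti-automorphism whose square is the identity.

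\subsection{Simple types}\label{ss:types}

Numbers in square brackets in this subsection refer to Bushnell and Kutzko \cite{BK}.

If $\pi$ has positive level, it contains a simple character $\theta$ of a group $H^1=H^1(\beta)$ attached to a simple stratum $[\mfa,\ell,0,\beta]$ in $A$. Here $E=F[\beta]$ is a field, $E^\times$ normalizes $\mfa$, and $\mfb=\mfa\cap B$ is a maximal order in the centralizer $B$ of $E$. If $\pi$ has level zero, we put $\beta=0$, $E=F$, $\mfa=\mfb=\Mat_n(\mfo_F)$, $H^1=U^1(\mfa)$ and $\theta=1$.

In both cases we choose an $E$-basis of $V$ such that $V=E^m$, $B=\Mat_m(E)$ and $\mfb=\Mat_m(\mfo_E)$. Then $\mfa$ is the order of the lattice chain $(\varpi_E^i\mfo_E^m)_{i\in\mathbb Z}$. Let $\bl$ be the residue field of $E$. The usual groups $J^1$, $J=\mfb^\times J^1$ and $\bJ=E^\times J$ have the following properties.

\begin{enumerate}
\item[(T1)] The groups $H^1\subset J^1$ are open in $G$ and normal in $\bJ$, and $J^1$ is the normalizer of $\theta$ in $U^1(\mfa)$. Also $J^1\cap B^\times=U^1(\mfb)$, so that $\bJ/J^1=\varpi_E^{\mathbb Z}\times\GL_m(\bl)$ [\S3.1, 3.3.2].

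\item[(T2)] There is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$. For $x\in G$, the space of homomorphisms from $\eta$ to $g\mapsto\eta(xgx^{-1})$ over $J^1\cap x^{-1}J^1x$ has dimension $1$ if $x\in J^1B^\times J^1$, and is zero otherwise [5.1.1, 5.1.8].

\item[(T3)] For $y\in B^\times$ we have $J^1yJ^1\cap B^\times=U^1(\mfb)\,y\,U^1(\mfb)$ [1.6.1].

\item[(T4)] The representation $\pi$ is compactly induced from a representation $\Lambda$ of $\bJ$ with $\Lambda|_J=\kappa\otimes\rho$. Here $\kappa$ extends $\eta$, and $\rho$ is an irreducible cuspidal representation of $J/J^1=\GL_m(\bl)$ [\S6.2, 8.4.1].
\end{enumerate}

We also need the recursive definition of simple characters. Let $[\mfa,\ell,0,\beta]$ now be any simple stratum, $B_\beta$ the centralizer of $\beta$, and $\mfb_\beta=\mfa\cap B_\beta$. If $\beta$ is minimal over $F$, put $r(\beta)=\ell$ and $\gamma=0$; we agree that $H^t(0)=U^t(\mfa)$ and that its only simple character is $1$. Otherwise put $r(\beta)=-k_0(\beta,\mfa)<\ell$. There are then simple strata $[\mfa,\ell,r(\beta),\gamma]$ with $\gamma\in\beta+\mfp_\mfa^{-r(\beta)}$, and they satisfy $r(\gamma)>r(\beta)$. In either case we call $\gamma$ an \emph{approximation} of $\beta$.

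\begin{enumerate}
\item[(T5)] Let $\gamma$ be any approximation of $\beta$, let $t'=\lfloor r(\beta)/2\rfloor+1$ and $1\leq t\leq t'$. Then $H^t(\beta)=U^t(\mfb_\beta)H^{t'}(\gamma)$. On the first factor, a simple character of $H^t(\beta)$ factors through $\det_{B_\beta}$. On the second, it equals $\theta_0\psi_{\beta-\gamma}$ for a simple character $\theta_0$ of $H^{t'}(\gamma)$ [\S\S3.1--3.3].

\item[(T6)] If $[\mfa,\ell,r,\gamma]$ is simple and $g\in G$ satisfies $g^{-1}\gamma g\in\gamma+\mfp_\mfa^{-r}$, then $g\in U^1(\mfa)B_\gamma^\times U^1(\mfa)$ [1.5.8].

\item[(T7)] Two $F$-embeddings of a field $K$ in $A$, under both of which $K^\times$ normalizes $\mfa$, are conjugate under $\mfa^\times$ (\cite[1.6]{BH}).
\end{enumerate}

\section{Symmetric matrices and the four forms}\label{s:forms}

\subsection{Forms over a local field}\label{ss:witt}

Here a form is a non-degenerate symmetric bilinear form. We use the following standard facts (\cite[Chapter VI]{La}, \cite[\S92]{OM}), valid over any local field $K$ of odd residue characteristic.

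A symmetric matrix of size $j$ is congruent under $\GL_j(\mfo_K)$ to a diagonal matrix. The unimodular ones fall into two classes, distinguished by the determinant modulo squares. The anisotropic parts of these two classes have dimensions $1,1$ if $j$ is odd and $0,2$ if $j$ is even. By Springer's theorem, for unimodular $\varphi_1,\varphi_2$ the Witt class of $\varphi_1\perp\varpi_K\varphi_2$ determines those of $\varphi_1$ and $\varphi_2$, and its anisotropic dimension is the sum of theirs.

There are four anisotropic forms of dimension $1$. Those of dimension $2$ have non-trivial discriminant, and there are two for each such discriminant. There is one of dimension $4$, and its discriminant is trivial. An orthogonal group is split if the anisotropic dimension is $0$ or $1$, quasisplit and not split if it is $2$, and not quasisplit in the remaining cases $3$ and $4$.

\subsection{The forms attached to $E/F$}\label{ss:four}

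Let $E_0$ be the maximal unramified subextension of $E/F$ and $e=[E:E_0]$. We take the non-square unit $\epsilon_0$ of \eqref{eq:X} in $E_0$. Following Scharlau (see \cite[Chapter VII]{La}), define an $E_0$-linear map $s_0:E\to E_0$ by
\[
s_0(1)=1,\qquad s_0(\varpi_E^i)=0\quad(0<i<e).
\]
Put $s=\tr_{E_0/F}\circ s_0$, and $b_x(v,w)=s({}^tv\,x\,w)$ for $x\in\cX$.

\begin{proposition}\label{prop:forms}
The four forms $b_x$, $x\in\cX$, are as follows.
\begin{enumerate}
\item If $|\cN|=4$, then $n$ is odd, and they represent the four classes of $n$-dimensional forms of anisotropic dimension $1$.
\item If $|\cN|=2$, then $n$ is even. Two are hyperbolic, and the others represent the two classes whose discriminant is the non-trivial element of $\cN$.
\item If $|\cN|=1$, then $n$ is even. Three are hyperbolic, and the fourth has anisotropic dimension $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
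Since $\varpi_E$ is a root of an Eisenstein polynomial over $E_0$, the element $c=s_0(\varpi_E^e)$ lies in $\varpi_F\mfo_{E_0}^\times$. For $a=0,1$ consider the $E_0$-form $f_a(y,z)=s_0(\varpi_E^ayz)$ on $E$, in the basis $1,\varpi_E,\dots,\varpi_E^{e-1}$. The matrix of $f_1$ has $c$ on the antidiagonal and zeros above it. The matrix of $f_0$ is the orthogonal sum of $\langle1\rangle$ and a matrix of that shape of size $e-1$. For a matrix of that shape of size $j$, the first $\lfloor j/2\rfloor$ basis vectors span a totally isotropic subspace, so the Witt class is $0$ for even $j$ and $\langle c\rangle$ for odd $j$. Thus the Witt classes of $f_0,f_1$ are $\langle1\rangle,\langle c\rangle$ if $e$ is odd, and $\langle1,c\rangle,0$ if $e$ is even.

For $x=\varpi_E^ah$ with $h=\diag(1,\dots,1,\epsilon)$, we have $b_x=\tr_{E_0/F}\circ(f_a\otimes h)$. Composition with $\tr_{E_0/F}$ preserves unimodularity. It takes the two unimodular classes of rank $m$ over $E_0$ to the two unimodular classes $\varphi,\varphi'$ of rank $n/e$ over $F$, because the resulting determinants differ by the non-square $\Nm_{E_0/F}(\epsilon_0)$. So the Witt classes of the four forms are
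\[
\begin{array}{ll}
\varphi,\quad\varphi',\quad\varpi_F\varphi,\quad\varpi_F\varphi'&\text{if $e$ is odd},\\[2pt]
0,\quad0,\quad\varphi\perp\varpi_F\varphi_1,\quad\varphi'\perp\varpi_F\varphi_1'\qquad&\text{if $e$ is even},
\end{array}
\]
where $\{\varphi_1,\varphi_1'\}=\{\varphi,\varphi'\}$. By Springer's theorem the non-zero classes in each list are distinct. Up to order, the anisotropic dimensions are $(1,1,1,1)$ if $n$ is odd, and $(0,0,2,2)$ or $(0,0,0,4)$ if $n$ is even.

It remains to match these three patterns with $\cN$. We have
\[
\disc(b_x)=\Nm_{E/F}({\det}_B\,x)\disc(b_1).
\]
Let $E_m=ET_m$, the unramified extension of degree $m$ of $E$. Modulo squares, the elements $\det_Bx$ run through $\varpi_E^{m\mathbb Z}\mfo_E^\times=\Nm_{E_m/E}(E_m^\times)$. The degree $[E_m:T_m]$ is a power of $p$, hence odd, so $\Nm_{E_m/T_m}$ is surjective modulo squares. Therefore the set of discriminants of the four forms is a coset of $\cN$. For the first pattern this set has four elements. For the second it has two or three, hence two. For the third it has one.
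\end{proof}

\section{Selfduality of simple characters}\label{s:selfdual}

Let $\sigma$ be the adjoint anti-involution of $A$ for the form $b_1(v,w)=s({}^tv\,w)$. On $B=\Mat_m(E)$ it is the transpose; in particular $\sigma(\beta)=\beta$. The dual for $b_1$ of a lattice $\varpi_E^i\mfo_E^m$ is a lattice of the same kind, so $\sigma(\mfa)=\mfa$. In this section we prove the following.

\begin{theorem}\label{thm:selfdual}
The groups $H^1$ and $J^1$ are $\sigma$-stable, $\theta\circ\sigma=\theta$, and $\tr\eta\circ\sigma=\tr\eta$.
\end{theorem}

\subsection{A fixed point lemma}

The following is a form of Glauberman's lemma \cite{Gl}. Arguments of this kind were used in type theory by Stevens \cite{St1}.

\begin{lemma}\label{lem:fix}
Let a pro-$p$-group $P$ act continuously and transitively on a non-empty Hausdorff space $\Omega$. Let $\iota$ be a homeomorphism of $\Omega$ and $\tau$ a continuous automorphism of $P$, with $\iota^2=1$, $\tau^2=1$ and $\iota(\omega\cdot g)=\iota(\omega)\cdot\tau(g)$. Then $\iota$ has a fixed point.
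\end{lemma}

\begin{proof}
Let $P'$ be a $\tau$-stable open normal subgroup of $P$. The number of $P'$-orbits in $\Omega$ is a power of $p$, hence odd. So the union of the $\iota$-stable $P'$-orbits is a non-empty compact set. These sets decrease with $P'$, and a point of their intersection is fixed by $\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:selfdual}}

\begin{lemma}\label{lem:approx}
Let $[\mfa,\ell,0,\beta]$ be any simple stratum with $\sigma(\beta)=\beta$. Then $\beta$ has an approximation fixed by $\sigma$.
\end{lemma}

Statements of this kind appear in \cite[Proposition 1.10]{St2} and \cite[Section 4]{Zou}. Ours has a short proof because $\gamma$ and $\sigma(\gamma)$ have the same minimal polynomial.

\begin{proof}
We may assume that $\beta$ is not minimal. Let $\gamma$ be an approximation. The coset $C=\beta+\mfp_\mfa^{-r(\beta)}$ is $\sigma$-stable, so it contains both $\gamma$ and $\sigma(\gamma)$. Apply (T7) to the inclusion of $F[\gamma]$ in $A$ and to the restriction of $\sigma$ to $F[\gamma]$. This gives $u\in\mfa^\times$ with $\sigma(\gamma)=u^{-1}\gamma u$. By (T6), $u=u_1zu_2$ with $u_1,u_2\in U^1(\mfa)$ and $z\in B_\gamma^\times$. Then $z\in\mfa^\times$, so after replacing $u$ by $z^{-1}u$ we have $u\in U^1(\mfa)$.

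Hence the set $\Omega$ of $U^1(\mfa)$-conjugates of $\gamma$ that lie in $C$ is $\sigma$-stable. It is a single orbit under the stabilizer $P$ of $C$ in $U^1(\mfa)$, and all its elements are approximations of $\beta$. Apply Lemma \ref{lem:fix} with $\iota=\sigma$ and $\tau(g)=\sigma(g)^{-1}$.
\end{proof}

We now prove the theorem. We claim that for every simple stratum $[\mfa,\ell,0,\beta]$ with $\sigma(\beta)=\beta$, and every $t$ as in (T5), $\sigma$ preserves $H^t(\beta)$ and each of its simple characters.

Use descending induction on $r(\beta)$, and apply (T5) with an approximation $\gamma$ fixed by $\sigma$. On $B_\beta$, the map $\sigma$ is an $F[\beta]$-linear anti-automorphism preserving $\mfb_\beta$. It therefore preserves $U^t(\mfb_\beta)$ and $\det_{B_\beta}$. It preserves $H^{t'}(\gamma)$ and $\theta_0$, trivially if $\beta$ is minimal and by induction otherwise. It preserves $\psi_{\beta-\gamma}$, since it fixes $\beta-\gamma$ and preserves the trace. This proves the claim.

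Thus $\sigma$ preserves $H^1$ and $\theta$; in level zero this is obvious. By (T1) it preserves $J^1$. Finally, $g\mapsto{}^t\eta(\sigma(g))$ is an irreducible representation of $J^1$ containing $\theta$, so it is isomorphic to $\eta$. \qed

\section{The orbits contributing to the distinction}\label{s:orbits}

Let $X=\{x\in G\mid\sigma(x)=x\}$. The formula $b_x(v,w)=b_1(v,xw)$ extends our earlier notation and identifies $X$ with the set of all forms on $V$. The group $G$ acts by $x\cdot g=\sigma(g)xg$, and its orbits are the isometry classes. For a subgroup $K$ of $G$, let $K_x$ be the stabilizer of $x$ in $K$. Thus $G_x$ is the orthogonal group of $b_x$. Its elements have determinant $\pm1$, so $\bJ_x=J_x$, a compact group. By (T4), the Mackey formula and Frobenius reciprocity,
\begin{equation}\label{eq:mackey}
\Hom_{\Or(\varepsilon)}(\pi,1)\simeq\prod_x\Hom_{J_x}(\Lambda,1),
\end{equation}
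where $x$ runs over representatives of the $\bJ$-orbits in $X$ for which $b_x$ is isometric to $\varepsilon$. The factor indexed by $x$ is dual to $\Lambda^{J_x}$.

Call \emph{reflection} any $\mfb^\times$-conjugate of $\diag(-1,1,\dots,1)\in\GL_m(\mfo_E)$. The integer $\tr\kappa(R)$ is the same for all reflections $R$. Let $\nu$ be a character of $\bl^\times$ with $\nu(-1)=-1$. Twisting $\kappa$ by $\nu\circ\det$ and $\rho$ by its inverse preserves (T4) and changes the sign of this integer. So we assume from now on that
\begin{equation}\label{eq:norm}
\tr\kappa(R)\geq0\quad\text{for every reflection }R.
\end{equation}

\begin{theorem}\label{thm:orbits}
The four elements of $\cX$ lie in distinct $\bJ$-orbits, and $\Lambda^{J_x}=0$ for every $x\in X$ outside these orbits. If $x=\varpi_E^ah\in\cX$ with $h=\diag(1,\dots,1,\epsilon)$, then
\[
\Lambda^{J_x}\simeq\rho^{\Or(\bar h)},
\]
where $\bar h\in\GL_m(\bl)$ is the reduction of $h$. Moreover $\rho(-1)=\omega_\pi(-1)$.
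\end{theorem}

\subsection{Invariants of the Heisenberg representation}

The next lemma combines Gelfand's trick with a parity argument. It is not new; compare Prasad \cite{Pr}.

\begin{lemma}\label{lem:odd}
Let $Q$ be a pro-$p$-group with a continuous anti-involution $\alpha$, and let $Q^+=\{g\in Q\mid\alpha(g)g=1\}$. For an irreducible representation $\xi$ of $Q$ put $\xi^*(g)={}^t\xi(\alpha(g))$. Then $\dim\xi^{Q^+}$ is $1$ if $\xi^*\simeq\xi$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Squaring is a bijection of $Q$. For $g\in Q$, the square root $y$ of $\alpha(g)g$ is therefore fixed by $\alpha$, and $gy^{-1}\in Q^+$. So every double coset of $Q^+$ is $\alpha$-stable, and every bi-invariant function $f$ satisfies $f\circ\alpha=f$. The convolution algebra of these functions is then commutative, which gives $\dim\xi^{Q^+}\leq1$. If $\xi^{Q^+}\neq0$, then $\xi$ has a non-zero bi-invariant matrix coefficient $f$. Since $f=f\circ\alpha$ is also a coefficient of $\xi^*$, we get $\xi^*\simeq\xi$.

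Conversely, if $\xi^*\simeq\xi$, then $\xi|_{Q^+}$ is selfdual of odd dimension. A group of odd order has no non-trivial selfdual irreducible representation. So the non-trivial constituents of $\xi|_{Q^+}$ come in dual pairs, and the trivial character must occur.
\end{proof}

\begin{proposition}\label{prop:eta}
For $x\in X$, the space $\eta^{J^1_x}$ has dimension $1$ if $x\in J^1B^\times J^1$, and is zero otherwise.
\end{proposition}

\begin{proof}
Put $\alpha(g)=x^{-1}\sigma(g)x$ and $Q=J^1\cap x^{-1}J^1x=J^1\cap\alpha(J^1)$. Then $Q^+=J^1_x$. For $g\in Q$, Theorem \ref{thm:selfdual} gives
\[
\tr\eta(\alpha(g))=\tr\eta(\sigma(\alpha(g)))=\tr\eta(xgx^{-1}).
\]
Let $n_\xi$ be the multiplicity of $\xi$ in $\eta|_Q$. The intertwining space in (T2) thus has dimension $\sum_\xi n_\xi n_{\xi^*}$. This sum is at most $1$, and its terms with $\xi\not\simeq\xi^*$ come in equal pairs. So it equals $\sum_{\xi\simeq\xi^*}n_\xi$, which is $\dim\eta^{Q^+}$ by Lemma \ref{lem:odd}.
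\end{proof}

\subsection{Representatives in $B^\times$}

The next lemma plays the role of the double coset lemma of \cite[\S5.2]{Zou}.

\begin{lemma}\label{lem:coset}
If $x\in X\cap J^1B^\times J^1$, then the $J^1$-orbit of $x$ meets $B^\times$.
\end{lemma}

\begin{proof}
Let $G\times G$ act on $G$ by $z\cdot(g,g')=\sigma(g)zg'$, and let $\tau$ exchange the two factors. By (T3), the $\sigma$-stable set $J^1xJ^1\cap B^\times$ is one orbit of $U^1(\mfb)\times U^1(\mfb)$. By Lemma \ref{lem:fix} it contains an element $y$ with $\sigma(y)=y$.

The set of $(g,g')\in J^1\times J^1$ with $\sigma(g)yg'=x$ is a coset of the stabilizer of $x$ in $J^1\times J^1$. Both the coset and the stabilizer are $\tau$-stable. By Lemma \ref{lem:fix} the coset contains a pair $(g,g)$, and then $x=y\cdot g$.
\end{proof}

\subsection{The action of reflections}

Let $x\in X\cap B^\times$. Through $\kappa$, the group $J_x$ acts on the line $\cL=\eta^{J^1_x}$ by a character $\chi$, which is trivial on $J^1_x$. As $\rho$ is trivial on $J^1$, we have
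\begin{equation}\label{eq:chi}
\Lambda^{J_x}\simeq(\chi\otimes\rho)^{J_x}.
\end{equation}

\begin{lemma}\label{lem:refl}
We have $\chi(R)=1$ for every reflection $R\in J_x$.
\end{lemma}

\begin{proof}
We use the polarization defined by $x$, as is done in the tame case in \cite{HMu}. The group $K=H^1J^1_x$ acts on $\cL$ by a character $\vartheta$, equal to $\theta$ on $H^1$ and trivial on $J^1_x$. The representation $\Ind_K^{J^1}\vartheta$ is $\theta$-isotypic, so it is a multiple of $\eta$. By Frobenius reciprocity the multiplicity is $\dim\cL=1$. Hence the space of $\eta$ is the direct sum of the lines $\eta(j)\cL$, for $j\in J^1/K$.

The element $R$ normalizes $K$, and $\kappa(R)$ maps $\eta(j)\cL$ to $\eta(RjR^{-1})\cL$. If a coset $jK$ is stable under conjugation by $R$, then by Lemma \ref{lem:fix} we may choose $j$ commuting with $R$. So $\kappa(R)$ acts on the corresponding line by $\chi(R)$. Thus $\tr\kappa(R)$ is $\chi(R)$ times the number of stable cosets. That number is positive and $\chi(R)=\pm1$, so \eqref{eq:norm} gives $\chi(R)=1$.
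\end{proof}

\subsection{Proof of Theorem \ref{thm:orbits}}\label{ss:pforbits}

On $\bJ/J^1=\varpi_E^{\mathbb Z}\times\GL_m(\bl)$, the map $\sigma$ is the identity on the first factor and the transpose on the second. So if $x\in X\cap\bJ$ has image $(\varpi_E^a,\bar h)$, then the parity of $a$ and the square class of $\det\bar h$ depend only on the $\bJ$-orbit of $x$. These invariants separate the elements of $\cX$.

Now let $x\in X$. By Proposition \ref{prop:eta} and Lemma \ref{lem:coset}, $\Lambda^{J_x}=0$ unless the orbit of $x$ contains a symmetric matrix of $B^\times$. Acting further by $E^\times\mfb^\times$, we may assume that
\[
x=\varpi_E^ah,\qquad a\in\{0,1\},\qquad h=\diag(h_1,\dots,h_m),
\]
where, for some $m'\geq1$, the entries $h_1,\dots,h_{m'}$ are units and the others lie in $\mfp_E$. Write $h(v,w)={}^tv\,h\,w$. Each $v\in\mfo_E^m$ for which $h(v,v)$ is a unit defines a reflection
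\[
R_v:w\longmapsto w-2\,\frac{h(v,w)}{h(v,v)}\,v
\]
in $J_x$. By \eqref{eq:chi} and Lemma \ref{lem:refl}, $\Lambda^{J_x}$ embeds in the space of vectors of $\rho$ fixed by all the $R_v$.

Suppose that $m'<m$. Let $(\be_i)$ be the standard basis, let $i\leq m'<j$ and let $t\in\mfo_E$. Modulo $\mfp_E$, the product $R_{\be_i+t\be_j}R_{\be_i}$ sends $\be_i$ to $\be_i+2t\be_j$ and fixes the other basis vectors. These transvections generate the unipotent radical of a proper parabolic subgroup of $\GL_m(\bl)$. Since $\rho$ is cuspidal, $\Lambda^{J_x}=0$. (Cuspidality is used in the same way in \cite{HMu,Se,Zou}.)

Suppose that $m'=m$. Then $h$ is unimodular, so we may assume that $x\in\cX$. Reducing the equation $\sigma(g)xg=x$ modulo $J^1$ shows that the image of $J_x$ in $\GL_m(\bl)$ lies in $\Or(\bar h)$. By the Cartan--Dieudonn\'e theorem, the images of the $R_v$ generate $\Or(\bar h)$. Hence $J_x/J^1_x=\Or(\bar h)$ and $\chi=1$, and \eqref{eq:chi} gives $\Lambda^{J_x}\simeq\rho^{\Or(\bar h)}$. Finally, the scalar $\kappa(-1)$ equals $\chi(-1)=1$, so $\rho(-1)=\Lambda(-1)=\omega_\pi(-1)$. \qed

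\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Conclusion}

The last ingredient is known; see \cite{HMa}. It is also the cuspidal case of the formulas that Henderson \cite{He} derived from a theorem of Lusztig \cite{Lu}. A proof is given in \S\ref{ss:finite}.

\begin{theorem}\label{thm:finite}
Let $q$ be odd, let $\rho$ be an irreducible cuspidal representation of $\GL_m(\FF_q)$, and let $\bar h\in\GL_m(\FF_q)$ be symmetric. Then $\dim\rho^{\Or(\bar h)}$ is $1$ if $\rho(-1)=1$, and $0$ otherwise.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:main} and Theorems \ref{thm:crit}--\ref{thm:four}]
Every orthogonal group contains $-1$, so $\Hom_{\Or(\varepsilon)}(\pi,1)=0$ if $\omega_\pi(-1)\neq1$. Suppose that $\omega_\pi(-1)=1$. By Theorems \ref{thm:orbits} and \ref{thm:finite}, the space $\Lambda^{J_x}$ has dimension $1$ on the four orbits represented by $\cX$ and vanishes on all others. With \eqref{eq:mackey} this is Proposition \ref{prop:main}.

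Theorems \ref{thm:crit} and \ref{thm:dim} follow by counting the forms isometric to $\varepsilon$ in the list of Proposition \ref{prop:forms}, using the last paragraph of \S\ref{ss:witt}.

Finally, $\cS$ is a finite union of open $G$-orbits. So $\Hom_G(\pi,\mathcal C^\infty(\cS))$ is the direct sum of the spaces $\Hom_{\Or(\varepsilon)}(\pi,1)$ over the isometry classes of $\varepsilon$. Its dimension is $|\cX|=4$ if $\omega_\pi(-1)=1$, and $0$ otherwise.
\end{proof}

\subsection{The finite field case}\label{ss:finite}

Let $W\neq0$ be a finite-dimensional space over a finite field $k$, let $g\in\GL(W)$, and let $\lambda\in\bar k^\times$. If the eigenvalues of $g$ are exactly the $k$-conjugates of $\lambda$, put
\[
\phi_\lambda(g)=\prod_{i=1}^{t-1}\bigl(1-|k(\lambda)|^i\bigr),
\]
where $t$ is the dimension of the $\lambda$-eigenspace of $g$ in $W\otimes\bar k$. Otherwise put $\phi_\lambda(g)=0$. Let $\Phi=\sum_\lambda\phi_\lambda$. We use two facts from Green's theory (\cite{Gr}; see also \cite[Chapter IV]{Ma} and \cite{Ze}).

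\begin{enumerate}
\item[(G1)] We have $\tr\rho=(-1)^{m-1}\sum_{\lambda\in\FF_{q^m}^\times}\xi(\lambda)\phi_\lambda$, for a character $\xi$ of $\FF_{q^m}^\times$ with $m$ distinct conjugates over $\FF_q$. In particular $\rho(-1)=\xi(-1)$.

\item[(G2)] The mean of $\Phi$ on $\GL(W)$ is $1$. If $P$ is a proper parabolic subgroup with unipotent radical $U$, the mean of $\Phi$ on each coset of $U$ in $P$ is $0$. For all $g$,
\begin{equation}\label{eq:newton}
\dim W=\sum_{0\neq W'\subset W,\ gW'=W'}\Phi(g|_{W'}).
\end{equation}
\end{enumerate}
When unipotent characters are identified with symmetric functions, $\Phi$ is the power sum. The second assertion of (G2) then says that it is primitive, and \eqref{eq:newton} is Newton's identity.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
\emph{Step 1: the mean of $\Phi$.} For a symmetric or hermitian space $W'$, possibly degenerate, let $a(W')$ be the mean of $\Phi$ on its isometry group. By (G2), $a(W')=1$ if the form is zero, and $a(W')=0$ if its radical is neither $0$ nor $W'$.

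Let $W$ be non-degenerate, and average \eqref{eq:newton} over its isometry group. By Witt's extension theorem, the right side becomes the sum of $a(W')$ over the isometry classes of non-zero subspaces. Every non-degenerate space of smaller dimension embeds in $W$. Hence
\[
\dim W=(\text{Witt index of }W)+a(W)+\sum_{0<\dim W'<\dim W}a(W'),
\]
where the sum is over non-degenerate classes. There is one such class in each dimension in the hermitian case, and there are two in the symmetric case. By induction, $a(W)=1$ if $\dim W$ is odd. If $\dim W$ is even, then $a(W)=-1$ for a split symmetric space, and $a(W)=0$ for a non-split symmetric space or a hermitian space.

\emph{Step 2: unitary groups.} Let $c_r(q)$ be the mean of $\phi_1$ on $\Un_r(q)\subset\GL_r(\FF_{q^2})$. We claim that
\begin{equation}\label{eq:c}
c_r(q)=(q^r+1)^{-1}\ \text{ for odd }r,\qquad c_r(q)=0\ \text{ for even }r.
\end{equation}
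Let $\lambda$ have degree $j$ over $\FF_{q^2}$. A semisimple isometry whose eigenvalues are the conjugates of $\lambda$ makes $W$ a hermitian space over $\FF_{q^2}(\lambda)$, whose trace is the given form. Such isometries exist exactly when $j$ is odd, $j\mid r$ and $\lambda^{q^j+1}=1$. They then form one conjugacy class, with centralizer $\Un_{r/j}(q^j)$. By the Jordan decomposition, the mean of $\phi_\lambda$ is $c_{r/j}(q^j)$ for these $\lambda$, and $0$ for all others.

Of these $\lambda$, exactly $q+1$ have $j=1$. If $r$ is odd, they are all the $q^r+1$ solutions of $\lambda^{q^r+1}=1$. Step 1 and induction on $r$ now give $(q+1)c_r(q)=0$ for even $r$, and $(q+1)c_r(q)+(q^r-q)/(q^r+1)=1$ for odd $r$. This proves \eqref{eq:c}.

\emph{Step 3: orthogonal groups.} Let $M(\lambda)$ be the mean of $\phi_\lambda$ on $\Or(\bar h)$, and first let $\lambda\neq\pm1$. The trace form of a hermitian space is split exactly when the hermitian dimension is even. So, as in Step 2, $\phi_\lambda$ vanishes on $\Or(\bar h)$ unless $\lambda$ has even degree $2j$ dividing $m$, $\lambda^{q^j+1}=1$, and $\bar h$ is split or not according as $m/2j$ is even or odd. When these conditions hold, $M(\lambda)=c_{m/2j}(q^j)$.

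If $m$ is even and $\bar h$ is not split, let $u$ be the uniform probability distribution on $Z=\{\lambda\mid\lambda^{q^{m/2}+1}=1\}$. In all other cases let $u=0$. By \eqref{eq:c}, $M-u$ is supported on $\{\pm1\}$. Its two values there are equal, because $-1\in\Or(\bar h)$. By Step 1 their sum is $(-1)^{m-1}$.

Moreover $\sum_\lambda\xi(\lambda)u(\lambda)=0$. Indeed $Z$ consists of the $(q^{m/2}-1)$-th powers in $\FF_{q^m}^\times$, and $\xi^{q^{m/2}}\neq\xi$. Therefore (G1) gives
\[
\dim\rho^{\Or(\bar h)}=(-1)^{m-1}\sum_\lambda\xi(\lambda)M(\lambda)=\frac{1+\xi(-1)}{2}.\qedhere
\]
\end{proof}

\subsection{A remark on twisted distinction}\label{ss:twist}

In \cite[\S6.1]{Zou} the character $\chi$ is only known to be quadratic, and a version of Theorem \ref{thm:finite} twisted by $\chi$ is applied. For even $m$, such a version does not hold for every quadratic character. Take $q=3$ and $\bar h=I_2$. The group $\Or(\bar h)$ is dihedral of order $8$, and its four linear characters are trivial at $-1$. The cuspidal representation $\rho$ of $\GL_2(\FF_3)$ with $\rho(-1)=1$ has dimension $2$, so some linear character $\mu$ does not occur in it. Lemma \ref{lem:refl} shows that this difficulty does not affect Theorems \ref{thm:crit}--\ref{thm:four}.

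It does affect the variant for $\Hom_H(\pi,\mu)$ stated in \cite[\S6.3]{Zou}. Let $\pi$ be a level zero representation of $\GL_2(\mathbb Q_3)$ built from this $\rho$. Let $H=\Or(I_2)\subset\GL_2(\mathbb Z_3)$, and inflate $\mu$ to $H$. Then $\pi$ is distinguished by $H$, and $\omega_\pi(-1)=\mu(-1)$. The products of two reflections used in \S\ref{ss:pforbits} lie in pro-$p$-groups, so every quadratic character is trivial on them. Hence only orbits of elements of $\cX$ can contribute to $\Hom_H(\pi,\mu)$. Of these only $x=1$ is isometric to $I_2$, so
\[
\Hom_H(\pi,\mu)\simeq\Hom_{\Or(\bar h)}(\rho,\mu)=0.
\]
That variant therefore needs a restriction on $\mu$. It does hold for $\mu=\det$: apply the main theorems to $\pi\otimes(\nu\circ\det)$, for a tame character $\nu$ of $F^\times$ with $\nu(-1)=-1$.

\end{document}
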